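\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Energy Dissipation of Implicit-Explicit Linear Multistep Methods for Gradient Flows: A Characterization and Methods of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

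\begin{abstract}
The energy-dissipative implicit-explicit linear multistep methods (IMEX-LMMs) with $k$ steps and order $k$ are characterized. The multiplier condition of Quan, Wang, Wang, and Xu, which gave dissipative methods up to order eight, is shown to hold if and only if the implicit part of the method is strictly $A_0$-stable. Every such method dissipates a modified energy equal to the original energy plus a nonnegative quadratic term. This remains true for variable steps with ratios close to one, and for the Allen--Cahn, Cahn--Hilliard, and phase field crystal equations without truncating the nonlinearity. Every other method has, for each step size, a persistently oscillating or growing solution on some scalar gradient flow. An explicit family then gives energy-dissipative IMEX-LMMs of every order. Its error constants are at most $2k^{k-1}$, and this growth is optimal up to a factor exponential in $k$.
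\end{abstract}

\noindent\textbf{Key words.} Linear multistep method, implicit-explicit method, gradient flow, energy dissipation, multiplier, $A_0$-stability

\smallskip
\noindent\textbf{MSC codes.} 35K55, 65L06, 65L20, 65M12

\section{Introduction}

Many models of phase separation and crystal growth take the form
\begin{equation}\label{eq:flow}
u_t=\M\bigl[\cL u+f(u)\bigr],\qquad E[u]=\frac12(u,\cL u)+\int_\Omega F(u)\dd\bs x,
\end{equation}
where $-\M$ is positive definite, $\cL$ is positive semi-definite, both are self-adjoint, and $f=F'$ with $F\ge0$. Solutions obey the law $\mathrm dE/\mathrm dt=(\M^{-1}u_t,u_t)\le0$. An implicit-explicit linear multistep method (IMEX-LMM) treats $\cL u$ implicitly and $f(u)$ explicitly, so that a step costs one linear solve. We ask which of these methods inherit the energy law, and how high their order can be.

Energy estimates for multistep methods rest on the G-stability theory of Dahlquist \cite{Dah,BC} and on the multipliers of Nevanlinna and Odeh \cite{NO}; see \cite{ACYZ} for the six-step backward differentiation formula (BDF6). For gradient flows, testing with $\delta u^{n+1}=u^{n+1}-u^n$ gives dissipative modified energies for the BDF methods up to order five \cite{BPA,LK}. Quan, Wang, Wang, and Xu \cite{Q1} showed that this test function reaches order six for general IMEX-LMMs, and no further. Arbitrary order is known for stabilized exponential multistep methods \cite{CWW}, which require functions of the linear operator.

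The closest earlier work is \cite{Q2}, where the same authors test with $\sum_{i=0}^{k-1}\mu_i\delta u^{n+1-i}$. Their main theorem gives the dissipation of a modified energy, for constant steps and globally Lipschitz $f$, provided that the $\mu_i$ solve a certain feasibility problem. By linear programming they solve it for IMEX-BDF6, for a seventh-order method, and for an eighth-order method. To our knowledge, eight is the highest order reached so far. They leave three questions open: the existence of a ninth-order method, locally Lipschitz nonlinearities, and variable steps.

This work addresses all three and replaces the sufficient condition by a characterization. The results are the following.
\begin{enumerate}[label=(\arabic*)]
\item The feasibility problem of \cite{Q2} is solvable if and only if the implicit part of the method is strictly $A_0$-stable (Theorem~\ref{thm:mult}). This classical kind of linear stability is also necessary for a strict energy law to hold on all the problem classes of \cite{Q2}, whatever the form of the modified energy (Theorem~\ref{thm:main}).

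\item Every strictly $A_0$-stable method dissipates the original energy $E[u^n]$ plus a nonnegative quadratic form in the last $k$ differences. In \cite{Q1} an energy of this type is limited to order six, and the energy of \cite{Q2} is not of this type. The law holds for all time, for step ratios in a fixed neighborhood of one, and without a global Lipschitz condition (Theorem~\ref{thm:diss}). It applies in particular to variable-step IMEX-BDF6.

\item For every $k\ge2$, the method of order $k$ with implicit generating polynomial $(2z-1)(kz-k+1)^{k-1}$ is energy dissipative (Theorem~\ref{thm:all}). Thus there is no order barrier. There is instead an accuracy barrier: the error constants of every energy-dissipative $k$-step method of order $k$ have total size at least $(ck)^k$ (Theorem~\ref{thm:barrier}). A ninth-order method with moderate error constants is also given.
\end{enumerate}

Several ingredients have precedents. The relation between multipliers and linear stability goes back to \cite{NO}, and a slightly weaker form of our stability condition underlies the error analysis in \cite{ACM}. Lemma~\ref{lem:spr} is a variant of the strictly positive real synthesis theorem for polynomial segments in control theory; see \cite{And} for the problem, and \cite{Wang,YWA,Xiong} for two polynomials of equal degree. Here the degrees differ, and we give a short proof by interpolation. The existence of $A_0$-stable methods of every order is due to Cryer \cite{Cryer}; see also \cite{GS}, and \cite{RSSZ} for IMEX versions. Spurious periodic solutions are studied in \cite{IPS}, and accuracy barriers for other stability regions in \cite{JN}. For energy laws with variable-step BDF2 see \cite{CWYZ}, and for Runge--Kutta methods without a Lipschitz assumption see \cite{LNY}.

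Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:diss} constructs the multipliers and proves the energy law and its converse. Section~\ref{sec:high} treats methods of high order, and Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Abstract settings}

We use the weak form of \eqref{eq:flow}. Let $V$ be a real Hilbert space with inner product $(\cdot,\cdot)_\M+(\cdot,\cdot)_\cL$. The two symmetric forms represent $-\M^{-1}$ and $\cL$; the first is positive definite and the second is positive semi-definite. Let $\Phi:V\to[0,\infty)$ be differentiable, with derivative $f:V\to V'$. The flow and its energy are
\[
(u_t,w)_\M+(u,w)_\cL+\langle f(u),w\rangle=0\quad(w\in V),\qquad E[u]=\tfrac12\|u\|_\cL^2+\Phi(u).
\]
We assume that there is a norm $\|\cdot\|_X$ on $V$ with the following two properties.
\begin{enumerate}[label=(A\arabic*)]
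\item For each $\epsilon>0$ there is $\chi(\epsilon)>0$ such that $\|v\|_X^2\le\epsilon\|v\|_\cL^2+\chi(\epsilon)\|v\|_\M^2$ for all $v\in V$.
\item For each $\Lambda>0$ there is $\ell(\Lambda)>0$ such that $|\langle f(u)-f(v),w\rangle|\le\ell(\Lambda)\|u-v\|_X\|w\|_X$ whenever $\|u\|_X,\|v\|_X\le\Lambda$.
\end{enumerate}
Since $0\le\Phi(\pm w)\le\Phi(0)\pm\langle f(0),w\rangle+\ell(1)/2$ for $\|w\|_X\le1$, the functional $f(0)$ is bounded with respect to $\|\cdot\|_X$. Hence $\Phi$ and $f$ are bounded on $X$-bounded sets. Two situations will be considered.

\emph{The global case.} For $\ell_f,\zeta>0$ and $0<\eta\le1$, let $\mathcal F(\ell_f,\zeta,\eta)$ be the class of flows for which $\ell(\Lambda)\equiv\ell_f$ and
\[
\|v\|_X\le\zeta\|v\|_\M^\eta\|v\|_\cL^{1-\eta}\qquad(v\in V).
\]
With $X=L^2$ these are the hypotheses of \cite{Q1,Q2}. Young's inequality gives (A1) with $\chi(\epsilon)=\zeta^{2/\eta}\epsilon^{1-1/\eta}$. A \emph{scalar flow} is an equation $u'=-m(\lambda u+f(u))$ on $V=X=\R$ with $m>0$ and $\lambda\ge0$. It lies in the class if $f$ is $\ell_f$-Lipschitz, $f$ has a nonnegative primitive, and $m^\eta\le\zeta^2\lambda^{1-\eta}$ (with $0^0=1$).

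\emph{The local case.} Here $\ell(\Lambda)$ may grow, and we assume in addition:
\begin{enumerate}[label=(A\arabic*),start=3]
\item Each sublevel set $\{E\le K\}$ is bounded in $\|\cdot\|_X$.
\end{enumerate}
On a periodic box of dimension $d\le3$, this covers the following equations with their quartic potentials and $X=L^4$:
\begin{itemize}[itemsep=0pt]
\item Allen--Cahn: $\M=-\mathcal I$, $\cL=-\varepsilon^2\Delta$, $V=H^1$;
\item Cahn--Hilliard: $\M=\Delta$, $\cL=-\varepsilon^2\Delta$, $V=\dot H^1$;
\item phase field crystal: $\M=\Delta$, $\cL=(\mathcal I+\Delta)^2+\varepsilon\mathcal I$, $V=\dot H^2$.
\end{itemize}
The dot denotes zero mean, and a conserved mean value is absorbed into $F$. Here (A1) follows from Ehrling's lemma and the compactness of $V\hookrightarrow L^4$, (A2) from H\"older's inequality, and (A3) from the quartic growth of $F$. All assumptions pass to Galerkin subspaces with the same constants.

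\subsection{Formulation of IMEX-LMMs}

Let $k\ge2$. A $k$-step IMEX-LMM with constant step $\tau$ reads
\begin{equation}\label{eq:lmm}
\sum_{i=0}^kA_iu^{n+1-i}=\tau\M\Bigl[\sum_{i=0}^kB_i\cL u^{n+1-i}+\sum_{i=1}^k\hat B_if(u^{n+1-i})\Bigr],\qquad n\ge k-1.
\end{equation}
Its generating polynomials are $\rho(z)=\sum A_iz^{k-i}$, $\sigma(z)=\sum B_iz^{k-i}$, and $\hat\sigma(z)=\sum\hat B_iz^{k-i}$. As in \cite{Q2}, the method has order $k$ and is normalized:
\begin{equation}\label{eq:order}
\sigma(1)=1,\qquad\rho(z)=\sigma(z)\log z+O\bigl((z-1)^{k+1}\bigr),\qquad\hat\sigma(z)=\sigma(z)-B_0(z-1)^k.
\end{equation}
Thus $\sigma$ determines the method. We write $\rho(z)=(z-1)a(z)$ with $a(z)=\sum_{i=0}^{k-1}a_iz^{k-1-i}$, so that $a(1)=1$. We always assume $a_0>0$ and $B_0>0$, which makes each step uniquely solvable by the Lax--Milgram theorem.

On a general grid put $\tau_n=t_n-t_{n-1}$ and $r_{n+1}=\tau_{n+1}/\tau_n$. We keep the $B_i$ and define $a_i^n$ and $\hat B_i^n$ by requiring
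\[
\frac1{\tau_{n+1}}\sum_{i=0}^{k-1}a_i^n\bigl[p(t_{n+1-i})-p(t_{n-i})\bigr]=\sum_{i=0}^kB_ip'(t_{n+1-i})=\sum_{i=1}^k\hat B_i^np'(t_{n+1-i})
\]
for all polynomials $p$ of degree at most $k$. These coefficients are smooth functions of the last $k-1$ step ratios. They equal $a_i$ and $\hat B_i$ on a uniform grid, and $\sum_i\hat B_i^n=1$. With $\hat f^n=\sum_{i=1}^k\hat B_i^nf(u^{n+1-i})$, the scheme is
\begin{equation}\label{eq:scheme}
\frac1{\tau_{n+1}}\sum_{i=0}^{k-1}a_i^n(\delta u^{n+1-i},w)_\M+\sum_{i=0}^kB_i(u^{n+1-i},w)_\cL+\langle\hat f^n,w\rangle=0\qquad(w\in V).
\end{equation}
For $\sigma=z^k$ this is the usual variable-step IMEX-BDF method.

A polynomial is \emph{Schur stable} if its zeros lie in $|z|<1$, and \emph{Hurwitz} if they lie in the open left half-plane.

\begin{definition}
The method is \emph{strictly $A_0$-stable} if $a$, $\sigma$, and $\rho+x\sigma$ for every $x>0$ are Schur stable.
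\end{definition}

For example, BDF$k$ has this property exactly for $k\le6$ \cite{HW}. We shall use the classical substitution $z=(y+1)/(y-1)$, which maps $\re y>0$ onto the exterior of the unit disk. Put
\begin{equation}\label{eq:RS}
S(y)=(y-1)^k\sigma(z),\qquad R(y)=(y-1)^k\rho(z)=2(y-1)^{k-1}a(z),\qquad h=R/S.
\end{equation}
Then $S$ is monic of degree $k$, and $R$ has degree $k-1$ and leading coefficient $2$. Also $S(1)=2^kB_0$ and $R(1)=2^ka_0$. Strict $A_0$-stability is equivalent to
\begin{equation}\label{eq:stab}
S(y)\ne0\quad\text{and}\quad h(y)\notin(-\infty,0]\qquad\text{for }\re y\ge0.
\end{equation}
Note that \eqref{eq:stab} itself implies $a_0,B_0>0$.

\section{Modified energy dissipation of IMEX-LMMs}\label{sec:diss}

For symmetric positive semi-definite matrices $G_a,G_b\in\R^{k\times k}$ and $n\ge k$, we define the modified energy
\begin{equation}\label{eq:EG}
E_G^n=E[u^n]+\frac1{\tau_n}\|\bs v_n\|_{G_a,\M}^2+\|\bs v_n\|_{G_b,\cL}^2,\qquad\bs v_n=[\delta u^n,\dots,\delta u^{n+1-k}]^\top.
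\end{equation}
Here $\|\bs v\|_{G,\M}^2=\sum_{i,j}g_{ij}(v^i,v^j)_\M$, and similarly for $\cL$. Clearly $E_G^n\ge E[u^n]\ge0$. If $u^n=u(t_n)$ with $u\in C^1([0,T];V)$ and the step ratios are bounded above and below, then $E_G^n=E[u^n]+O(\tau_n)$. Our aim is the energy law
\begin{equation}\label{eq:law}
E_G^{n+1}+\frac1{2\tau_{n+1}}\|\delta u^{n+1}\|_\M^2\le E_G^n.
\end{equation}
We construct multipliers in Section~\ref{sub:mult}, derive \eqref{eq:law} in Section~\ref{sub:law}, and prove the converse in Section~\ref{sub:nec}.

\subsection{Existence of multipliers}\label{sub:mult}

\begin{definition}\label{def:mult}
A \emph{multiplier} is a real Schur stable polynomial $\mu$ of degree $k-1$ with $\mu(1)=1$ such that, for some $\alpha,\beta>0$,
\begin{equation}\label{eq:pos}
\re\bigl\{a(z)\overline{\mu(z)}\bigr\}\ge\alpha,\qquad\re\bigl\{\sigma(z)\overline{(z-1)\mu(z)}\bigr\}\ge\beta|z-1|^2\qquad(|z|=1).
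\end{equation}
\end{definition}

The feasibility problem of \cite{Q2} asks for a multiplier that is coprime to $a$ and to $\sigma$. We first solve it in the variable $y$.

\begin{lemma}\label{lem:spr}
If \eqref{eq:stab} holds, there are a monic real Hurwitz polynomial $P$ of degree $k-1$ and a constant $c>0$ such that
\begin{equation}\label{eq:spr}
\re\{R\overline P\}(\ii\omega)\ge c(1+\omega^2)^{k-1},\qquad\re\{S\overline P\}(\ii\omega)\ge c(1+\omega^2)^{k-1}\qquad(\omega\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Write $p^*(y)=p(-y)$. For a real polynomial, $p^*=\overline p$ on the imaginary axis.

\emph{Step 1: Nonnegative real parts.} By \eqref{eq:stab}, the principal root $g=\sqrt h$ is holomorphic near the closed right half-plane, and $\re g>0$ there. The polynomial
\[
D=R^*S-RS^*
\]
is odd and has degree exactly $2k-1$. At a zero $y_0$ of $D$ of multiplicity $m$, let $\equiv$ denote equality up to $O((y-y_0)^m)$. We seek polynomials $U,W$ of degree at most $k-1$ such that, at every zero $y_0$,
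\begin{equation}\label{eq:interp}
U\equiv gW\quad\text{if }\re y_0\ge0,\qquad\qquad U\equiv g^*W\quad\text{if }\re y_0<0.
\end{equation}
These are $2k-1$ homogeneous linear conditions on $2k$ coefficients, so there is a solution $(U,W)\ne(0,0)$. The solution space is invariant under conjugation of the coefficients, so we may take $U$ and $W$ real.

We claim that $D$ divides $UU^*S-WW^*R$. Fix a zero $y_0$, and replace $y$ by $-y$ in the condition \eqref{eq:interp} at the zero $-y_0$. There are three cases.
\begin{itemize}
\item If $\re y_0>0$, we get $U^*\equiv gW^*$. Hence $UU^*\equiv hWW^*$, which is the claim at $y_0$.
\item If $\re y_0=0$, we get $U^*\equiv g^*W^*$. Now $(g^*-g)(g^*+g)=D/(SS^*)\equiv0$ and $(g^*+g)(y_0)=2\re g(y_0)>0$. Thus $g^*\equiv g$, and we conclude as before.
\item If $\re y_0<0$, we get $U^*\equiv g^*W^*$. Hence $UU^*S-WW^*R\equiv WW^*D/S^*\equiv0$, since $S^*(y_0)\ne0$.
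\end{itemize}
Therefore $P_0=(UU^*S-WW^*R)/D$ is a real polynomial of degree at most $k-1$. Using $D^*=-D$, we find
\[
R^*P_0+RP_0^*=UU^*,\qquad S^*P_0+SP_0^*=WW^*.
\]
So $P_0\ne0$, and $\re\{R\overline{P_0}\}$ and $\re\{S\overline{P_0}\}$ are nonnegative on the imaginary axis.

\emph{Step 2: Strict positivity.} Since $h(y)\sim2/y$ at infinity, the conditions in \eqref{eq:stab} hold for all large $|y|$ with $\re y\ge-1$. They are open conditions on $y$, so by compactness they hold on $\re y\ge-\epsilon$ for some $\epsilon>0$. Apply Step~1 to $R(y-\epsilon)$ and $S(y-\epsilon)$, and put $P(y)=P_0(y+\epsilon)$.

Each of the functions $\phi=P/R$ and $\phi=P/S$ is bounded and holomorphic on $\re y\ge-\epsilon$, with $\re\phi\ge0$ on the boundary line. This real part does not vanish identically. Otherwise $\phi$ would be an imaginary constant, hence zero, because $\phi$ is real on the real axis. Poisson's formula now gives $\re\phi>0$ for $\re y>-\epsilon$, so $P$ is Hurwitz. It also gives $c'>0$ with
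\[
\re\phi(\ii\omega)\ge\frac{c'}{1+\omega^2}\quad(\omega\in\R),\qquad\phi(y)\ge\frac{c'}y\quad(y\ge1).
\]
The second bound, for $\phi=P/S$, shows that $P$ has degree $k-1$ and a positive leading coefficient. Hence $P/R$ has a positive limit at infinity, and $\re(P/R)$ has a positive lower bound on the imaginary axis. We multiply this bound by $|R|^2$, and the first bound for $P/S$ by $|S|^2$. Since $R$ and $S$ have no imaginary zeros, \eqref{eq:spr} follows. Finally we rescale $P$ to be monic.
\end{proof}

\begin{theorem}\label{thm:mult}
An IMEX-LMM has a multiplier if and only if it is strictly $A_0$-stable. In that case the multiplier can be chosen coprime to $a$ and $\sigma$. Moreover, there is a real Schur stable polynomial $\tilde\nu$ of degree $k$ such that
\begin{equation}\label{eq:nu}
\re\bigl\{\rho(z)\overline{\tilde\nu(z)}\bigr\}\ge k|z-1|^2,\qquad\re\bigl\{\sigma(z)\overline{\tilde\nu(z)}\bigr\}\ge k+1\qquad(|z|=1).
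\end{equation}
\end{theorem}

\begin{proof}
Suppose that the method is strictly $A_0$-stable, and define $\mu$ by $(y-1)^{k-1}\mu(z)=P(y)$. Then $\mu(1)=1$, the leading coefficient of $\mu$ is $2^{1-k}P(1)>0$, and $\mu$ is Schur stable. For $y=\ii\omega$ we have $z-1=2/(y-1)$ and $|y-1|^2=1+\omega^2$, so
\[
\re\{a\overline\mu\}=\frac{\re\{R\overline P\}}{2(1+\omega^2)^{k-1}},\qquad\frac{\re\{\sigma\overline{(z-1)\mu}\}}{|z-1|^2}=\frac{\re\{S\overline P\}}{2(1+\omega^2)^{k-1}}.
\]
Thus \eqref{eq:pos} holds, at $z=1$ by continuity.

Conversely, let $\mu$ be a multiplier. Since $\sigma(1)=\mu(1)$, there is a polynomial $b$ of degree at most $k-1$ with $\sigma=\frac12(z+1)\mu+(z-1)b$. The second inequality in \eqref{eq:pos} is equivalent to $\re\{b\overline\mu\}\ge\beta$ on the unit circle. By the minimum principle, $a/\mu$ and $b/\mu$ have positive real part on $|z|\ge1$. Hence so do
\begin{equation}\label{eq:quot}
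\frac\rho{(z-1)\mu}=\frac a\mu\qquad\text{and}\qquad\frac\sigma{(z-1)\mu}=\frac b\mu+\frac12\,\frac{z+1}{z-1},\qquad z\ne1.
\end{equation}
Together with $a(1)=\sigma(1)=1$, this proves strict $A_0$-stability.

The formulation with $b$ shows that the multipliers form an open subset of the affine space $\{\deg\mu\le k-1,\ \mu(1)=1\}$. Vanishing at a given zero of $a\sigma$ defines a proper affine subspace of it. Avoiding finitely many such subspaces gives coprimality.

Finally, put $\tilde\nu=(z-1)\mu+\epsilon\sigma$ with $\epsilon>0$. It has degree $k$, and it is Schur stable by \eqref{eq:quot}. On the unit circle, $\re\{\sigma\overline{\tilde\nu}\}\ge\epsilon|\sigma|^2>0$. The function $\re\{\rho\overline\sigma\}$ is a cosine polynomial that vanishes at $z=1$, so its modulus is at most $C|z-1|^2$. Hence $\re\{\rho\overline{\tilde\nu}\}\ge(\alpha-C\epsilon)|z-1|^2$. Taking $\epsilon$ small and multiplying $\tilde\nu$ by a large constant gives \eqref{eq:nu}.
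\end{proof}

\subsection{Dissipation of the modified energy}\label{sub:law}

The next lemma is a form of the decomposition in \cite{Dah,BC,Q2}; we include the short proof. We identify a polynomial $\sum p_iz^{k-i}$ with the vector $\bs p=[p_0,\dots,p_k]^\top$. For $\bs x=[x_0,\dots,x_k]^\top$ we write $\bs x'=[x_0,\dots,x_{k-1}]^\top$ and $\bs x''=[x_1,\dots,x_k]^\top$.

\begin{lemma}\label{lem:G}
Let $p,\nu$ be real polynomials with $\deg p\le k=\deg\nu$, and let $\nu$ be Schur stable. Let $Q=(Q_{ij})_{i,j=0}^k$ be real, symmetric, and positive semi-definite, and suppose that $\re\{p\overline\nu\}\ge\sum Q_{ij}z^{i-j}$ on $|z|=1$. Then there is a symmetric positive semi-definite $G\in\R^{k\times k}$ such that
\begin{equation}\label{eq:G}
(\bs p^\top\bs x)(\bs\nu^\top\bs x)\ge\bs x'^\top G\bs x'-\bs x''^\top G\bs x''+\bs x^\top Q\bs x\qquad(\bs x\in\R^{k+1}).
\end{equation}
\end{lemma}

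\begin{proof}
By the Fej\'er--Riesz theorem, $\re\{p\overline\nu\}-\sum Q_{ij}z^{i-j}=|q|^2$ on the unit circle, where $q$ is real of degree at most $k$. Thus every diagonal of the symmetric matrix $Z=\frac12(\bs p\bs\nu^\top+\bs\nu\bs p^\top)-Q-\bs q\bs q^\top$ has sum zero. The numbers $g_{ij}=\sum_{m=0}^{\min(i,j)}Z_{i-m,j-m}$ therefore vanish when $i=k$ or $j=k$. The matrix $G=(g_{ij})_{i,j=0}^{k-1}$ satisfies $\bs x^\top Z\bs x=\bs x'^\top G\bs x'-\bs x''^\top G\bs x''$, which gives \eqref{eq:G}.

Given any $\bs x''$, continue it by the recurrence $\bs\nu^\top\bs x=0$. The resulting sequence tends to zero, and by \eqref{eq:G} the quadratic form of $G$ does not increase along it. Hence $\bs x''^\top G\bs x''\ge0$.
\end{proof}

Inequality \eqref{eq:G} says that a certain matrix is positive semi-definite. It therefore remains valid for $x_i\in V$ when products are replaced by $(\cdot,\cdot)_\M$ or $(\cdot,\cdot)_\cL$.

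To prove \eqref{eq:law}, we test the scheme with $\delta u^{n+1}$. This produces the original energy and some terms of indefinite sign. We absorb those terms by testing the \emph{difference of two consecutive steps} with a large multiple of $\tilde\nu$. The use of two steps is why the barrier of \cite{Q1} does not apply.

\begin{lemma}\label{lem:step}
Let the method be strictly $A_0$-stable. There are positive semi-definite matrices $G_a,G_b$ and constants $c_*>0$ and $r_*\in(1,2]$, depending only on the method, with the following property. Let all step ratios lie in $[1/r_*,r_*]$. Let $n\ge k$, suppose that $\|u^j\|_X\le\Lambda$ for $n-k\le j\le n+1$, and put $\ell=\ell(\Lambda)$. Then \eqref{eq:law} holds provided that
\begin{equation}\label{eq:taustar}
\tau_{n+1}\le\frac{c_*/\ell}{\chi(c_*/\ell)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau_{n+1}$, $v^j=\delta u^j$, and $\vartheta=r_*-1$. Constants $C,C_1,C_2$ depend only on the method. For $\vartheta\le1$ we have $|a_i^n-a_i|\le C\vartheta$ and $|\hat B_i^n|\le C$, and we take $\vartheta$ so small that $a_0^n\ge a_0/2$. Put
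\begin{align*}
I_\M&=\frac1\tau\sum_{i=0}^k\|v^{n+1-i}\|_\M^2,&I_\cL&=\sum_{i=0}^k\|v^{n+1-i}\|_\cL^2,\\
I_\delta&=\frac1\tau\sum_{i=0}^{k-1}\|v^{n+1-i}-v^{n-i}\|_\M^2,&I_X&=\sum_{i=0}^k\|v^{n+1-i}\|_X^2.
\end{align*}

\emph{Step 1: The original energy.} Take $w=v^{n+1}$ in \eqref{eq:scheme}. Since $\sum a_i=1$, the vector $\sum a_iv^{n+1-i}-v^{n+1}$ is a fixed combination of the differences occurring in $I_\delta$. So the first term of \eqref{eq:scheme} is at least
\[
\frac3{4\tau}\|v^{n+1}\|_\M^2-CI_\delta-C\vartheta I_\M.
\]
Since $\sum B_i=1$, the vector $\sum B_iu^{n+1-i}-\frac12(u^{n+1}+u^n)$ is a fixed combination of the $v^{n+1-i}$. So the second term is at least $\frac12\|u^{n+1}\|_\cL^2-\frac12\|u^n\|_\cL^2-CI_\cL$. Since $\sum\hat B_i^n=1$, assumption (A2) gives
\[
\langle\hat f^n,v^{n+1}\rangle-\Phi(u^{n+1})+\Phi(u^n)=\sum_{i=1}^k\hat B_i^n\int_0^1\bigl\langle f(u^{n+1-i})-f(u^n+sv^{n+1}),v^{n+1}\bigr\rangle\dd s\ge-C\ell I_X.
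\]
With $c_0=1/(8k+8)$, the triangle inequality gives $c_0I_\M\le\frac1{4\tau}\|v^{n+1}\|_\M^2+\frac k4I_\delta$. Altogether,
\begin{equation}\label{eq:first}
E[u^{n+1}]-E[u^n]+\frac1{2\tau}\|v^{n+1}\|_\M^2\le-c_0I_\M+C_1\bigl(I_\delta+I_\cL+\vartheta I_\M+\ell I_X\bigr).
\end{equation}

\emph{Step 2: The quadratic modification.} Let $\kappa=C_1+c_0$ and $\nu=\kappa\tilde\nu$. By \eqref{eq:nu}, Lemma~\ref{lem:G} applies with $p=\rho$ and $\bs x^\top Q\bs x=\kappa\sum_{i=0}^{k-1}(x_i-x_{i+1})^2$, and also with $p=\sigma$ and $Q=\kappa I$. Call the resulting matrices $G_a$ and $G_b$.

Subtracting \eqref{eq:scheme} at index $n-1$ from \eqref{eq:scheme} at index $n$ gives
\[
\frac1\tau\sum_{i=0}^kA_i(v^{n+1-i},w)_\M+\sum_{i=0}^kB_i(v^{n+1-i},w)_\cL=\frac1\tau(e,w)_\M-\langle\hat f^n-\hat f^{n-1},w\rangle.
\]
Here $e$ is a combination of $v^{n+1},\dots,v^{n+1-k}$ with coefficients bounded by $C\vartheta$. The functional $\hat f^n-\hat f^{n-1}$ is a combination of $f(u^n),\dots,f(u^{n-k})$ with bounded coefficients of sum zero. So for $w=\sum_{i=0}^k\nu_iv^{n+1-i}$ the right-hand side is at most $C(\vartheta I_\M+\ell I_X)$. By \eqref{eq:G}, the left-hand side is at least
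\[
\frac1\tau\Bigl(\|\bs v_{n+1}\|_{G_a,\M}^2-\|\bs v_n\|_{G_a,\M}^2\Bigr)+\|\bs v_{n+1}\|_{G_b,\cL}^2-\|\bs v_n\|_{G_b,\cL}^2+\kappa(I_\delta+I_\cL).
\]
Replacing the weight $1/\tau$ of $\|\bs v_n\|_{G_a,\M}^2$ by $1/\tau_n$ changes this by at most $C\vartheta I_\M$.

\emph{Step 3: Absorption.} Adding the resulting inequality to \eqref{eq:first}, we obtain
\[
E_G^{n+1}-E_G^n+\frac1{2\tau}\|v^{n+1}\|_\M^2\le-c_0(I_\M+I_\cL)+C_2(\vartheta I_\M+\ell I_X).
\]
Let $c_*=c_0/(2C_2)$ and require $\vartheta\le c_*$. By (A1) with $\epsilon=c_*/\ell$ and by \eqref{eq:taustar}, we have $\ell I_X\le c_*(I_\cL+I_\M)$. The right-hand side is then nonpositive.
\end{proof}

\begin{theorem}\label{thm:diss}
Let the method be strictly $A_0$-stable, let $G_a,G_b,c_*,r_*$ be as in Lemma~\ref{lem:step}, and let all step ratios lie in $[1/r_*,r_*]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For a flow in $\mathcal F(\ell_f,\zeta,\eta)$ and arbitrary starting values, \eqref{eq:law} holds for all $n\ge k$ if every step is at most $\bigl(c_*/(\ell_f\zeta^2)\bigr)^{1/\eta}$.
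\item For a flow satisfying \textup{(A1)--(A3)} and each $K>0$, there is $\tau_0>0$ with the following property. If every step is at most $\tau_0$ and
\begin{equation}\label{eq:start}
E[u^j]\le K\quad(0\le j\le k-1),\qquad\tau_j^{-1}\|\delta u^j\|_\M^2\le K\quad(1\le j\le k-1),
\end{equation}
then \eqref{eq:law} holds for all $n\ge k$. In particular, $E[u^n]\le E_G^k$ for all $n\ge k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:step} with $\chi(\epsilon)=\zeta^{2/\eta}\epsilon^{1-1/\eta}$.

For part (b), take $\tau_0\le1/\chi(1)$. We first bound a single step. Suppose that $n\ge k-1$, and that $E[u^j]\le K'$ and $\tau_j^{-1}\|\delta u^j\|_\M^2\le K'$ for all indices $j\le n$. Then $\|u^j\|_\cL^2\le2K'$. By (A3), the norms $\|u^j\|_X$ and the functionals $f(u^j)$ are bounded in terms of $K'$. Put
\[
N^2=\tau_{n+1}^{-1}\|\delta u^{n+1}\|_\M^2+\|\delta u^{n+1}\|_\cL^2,
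\]
so that $\|\delta u^{n+1}\|_X\le N$ by (A1). Take $w=\delta u^{n+1}$ in \eqref{eq:scheme}, write $u^{n+1}=u^n+\delta u^{n+1}$, and move all known terms to the right. The Cauchy--Schwarz inequality and the bound on the step ratios give $\min(a_0/2,B_0)N^2\le C(K')N$. Hence $N$, $\|u^{n+1}\|_X$, and $E[u^{n+1}]$ are bounded in terms of $K'$, independently of $n$ and of the steps.

With $n=k-1$ and $K'=K$, this gives a constant $K_1\ge K$, independent of the steps, such that $E_G^k\le K_1$ and $\tau_k^{-1}\|\delta u^k\|_\M^2\le K_1$. Let $\Lambda$ bound $\|\cdot\|_X$ on $\{E\le K_1\}$, and let it also exceed the single-step bound on $\|u^{n+1}\|_X$ for $K'=2K_1$. Decrease $\tau_0$ so that \eqref{eq:taustar} holds with $\ell=\ell(\Lambda)$.

Now let $n\ge k$, and suppose that \eqref{eq:law} holds at the indices $k,\dots,n-1$. Then $E[u^j]\le K_1$ and $\tau_j^{-1}\|\delta u^j\|_\M^2\le2K_1$ for all $j\le n$. Thus $\|u^j\|_X\le\Lambda$ for all $j\le n+1$, and Lemma~\ref{lem:step} gives \eqref{eq:law} at index $n$.
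\end{proof}

\begin{remark}
The bound $\tau_0$ does not depend on the final time or on a Galerkin subspace. No smoothness and no $L^\infty$ bound is needed. For exact starting values, \eqref{eq:start} holds with $K=E[u^0]$, because the continuous energy law gives $\|u(t_j)-u(t_{j-1})\|_\M^2\le\tau_jE[u^0]$.
\end{remark}

\subsection{Necessity of strict $A_0$-stability}\label{sub:nec}

\begin{lemma}\label{lem:nec}
Suppose that the method is not strictly $A_0$-stable. Then one of the classes $\mathcal F(1,1,1)$ and $\mathcal F(1,1,\frac13)$ contains, for every $\tau>0$, a scalar flow for which \eqref{eq:lmm} has a solution with $\delta u^n\not\to0$.
\end{lemma}

\begin{proof}
Suppose first that $a$, or $\rho+x\sigma$ for some $x>0$, has a zero $z_0$ with $|z_0|\ge1$. In the former case put $x=0$. Then $z_0\ne1$. Take $m=1$, $\lambda=x/\tau$, and $f=0$, which is a flow in $\mathcal F(1,1,1)$. Both $\re z_0^n$ and $\im z_0^n$ solve \eqref{eq:lmm}, and the differences of at least one of them do not tend to zero.

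Otherwise, $\sigma$ is not Schur stable. Letting $x\to\infty$ shows that its zeros lie in $|z|\le1$. So $\sigma(z_0)=0$ for some $z_0=\ee^{2\pi\ii\theta}\ne1$ with $\theta$ real, and $\hat\sigma(z_0)=-B_0(z_0-1)^k\ne0$. We construct a periodic solution.

By Dirichlet's theorem there are fractions $p/q$, not necessarily reduced, with $q$ arbitrarily large and $|\theta-p/q|\le q^{-2}$. Put
\[
z_1=\ee^{2\pi\ii p/q},\qquad\lambda=q^{3/4},\qquad m=\lambda^2,\qquad\gamma=-\frac{\rho(z_1)/(\tau m)+\lambda\sigma(z_1)}{\hat\sigma(z_1)}.
\]
Since $\sigma(z_1)=O(q^{-2})$, we have $q|\gamma|=O(\tau^{-1}q^{-1/2}+q^{-1/4})$. Fix $q$ so large that $q|\gamma|\le1$ and $z_1\ne1$. Define
\[
\varphi_n=\frac{2\pi pn}q+\frac\pi{2q},\qquad u^n=\cos\varphi_n,\qquad f^n=\re\bigl(\gamma\ee^{\ii\varphi_n}\bigr).
\]
By the choice of $\gamma$, these sequences satisfy \eqref{eq:lmm} with $\M=-m$, $\cL=\lambda$, and $f^n$ in place of $f(u^n)$.

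Each $(\varphi_n+\varphi_j)/2$ is an odd multiple of $\pi/(2q)$, so its sine has modulus at least $1/q$. Therefore
\[
|u^n-u^j|=\bigl|\ee^{\ii\varphi_n}-\ee^{\ii\varphi_j}\bigr|\,\Bigl|\sin\frac{\varphi_n+\varphi_j}2\Bigr|\ge\frac1q\bigl|\ee^{\ii\varphi_n}-\ee^{\ii\varphi_j}\bigr|.
\]
It follows that $|f^n-f^j|\le|u^n-u^j|$ and $|\delta u^n|\ge|z_1-1|/q$. So $u^n\mapsto f^n$ is a well-defined $1$-Lipschitz map on a finite set. Extend it to a compactly supported $1$-Lipschitz function $f$ on $\R$. This function has a nonnegative primitive, and $m=\lambda^2$ places the flow in $\mathcal F(1,1,\frac13)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For a $k$-step IMEX-LMM of order $k$ with $a_0,B_0>0$ and constant steps, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The method is strictly $A_0$-stable.
\item The method has a multiplier coprime to $a$ and $\sigma$; that is, the feasibility problem of \cite{Q2} is solvable.
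\item There are positive semi-definite $G_a,G_b$ and $c_*>0$ such that, for all $\ell_f,\zeta,\eta$, the law \eqref{eq:law} holds for every flow in $\mathcal F(\ell_f,\zeta,\eta)$, every $\tau\le\bigl(c_*/(\ell_f\zeta^2)\bigr)^{1/\eta}$, and all $n\ge k$.
\item For all $\ell_f,\zeta,\eta$ there is $\tau_0>0$ such that, for every scalar flow in $\mathcal F(\ell_f,\zeta,\eta)$ and every $\tau\le\tau_0$, each numerical solution satisfies $\delta u^n\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:mult} gives (i)$\Leftrightarrow$(ii), and Theorem~\ref{thm:diss} gives (i)$\Rightarrow$(iii). Summing \eqref{eq:law} and using $E_G^n\ge0$ gives (iii)$\Rightarrow$(iv). Lemma~\ref{lem:nec} gives (iv)$\Rightarrow$(i).
\end{proof}

We call a method with these properties \emph{energy dissipative}.

\begin{remark}\label{rem:scope}
Any functional that is bounded below and decreases at each step by a fixed positive multiple of $\|\delta u^{n+1}\|_\M^2$ forces $\|\delta u^n\|_\M\to0$. Hence longer multipliers or other modified energies cannot enlarge the set of methods in Theorem~\ref{thm:main}.

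The quantifier over $\eta$ is used only in the second half of Lemma~\ref{lem:nec}. On the classes with $\eta=1$ alone, it is still necessary that $a$ and all $\rho+x\sigma$, $x>0$, be Schur stable. There we leave undecided only the methods for which $\sigma$ has a zero on the unit circle, such as those of Crank--Nicolson type.
\end{remark}

\section{High-order IMEX-LMMs}\label{sec:high}

In the variable $y$, the logarithm in \eqref{eq:order} becomes $h_0(y)=\log\frac{y+1}{y-1}=\int_{-1}^1\frac{\mathrm dt}{y-t}$. The order condition says that $R=Sh_0+O(1/y)$ at infinity. Hence each monic real polynomial $S$ of degree $k$ defines a method of order $k$, through
\begin{equation}\label{eq:R}
R(y)=\int_{-1}^1\frac{S(y)-S(t)}{y-t}\dd t=S(y)h_0(y)-J(y),\qquad J(y)=\int_{-1}^1\frac{S(t)}{y-t}\dd t.
\end{equation}
The expressions with $h_0$ and $J$ are valid for $y\notin[-1,1]$.

\begin{lemma}\label{lem:axis}
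If $S$ is Hurwitz and $h(\ii\omega)\notin(-\infty,0]$ for all $\omega\ge0$, then the method is energy dissipative.
\end{lemma}

\begin{proof}
By symmetry, no polynomial $(1-s)R+sS$ with $0\le s\le1$ has an imaginary zero. For $s>0$ these polynomials all have degree $k$, so they are Hurwitz by continuity from $s=1$. Letting $s\to0$ shows that $R$ has no zero with $\re y>0$. Thus \eqref{eq:stab} holds.
\end{proof}

\subsection{Energy-dissipative methods of every order}

\begin{theorem}\label{thm:all}
For every $k\ge2$, the $k$-step IMEX-LMM of order $k$ determined by \eqref{eq:order} and
\[
\sigma(z)=(2z-1)(kz-k+1)^{k-1}
\]
is energy dissipative. In particular, the feasibility problem of \cite{Q2} is solvable for every order.
\end{theorem}

\begin{proof}
Here $S(y)=\prod_{j=1}^k(y+d_j)$ with $d_1=3$ and $d_2=\dots=d_k=2k-1$. Thus
\[
\sum_j\frac1{d_j-1}=1,\qquad\sum_j\frac1{d_j}<\frac56.
\]
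We verify the hypothesis of Lemma~\ref{lem:axis} in two ranges.

\emph{Case 1: $0\le\omega\le3$.} By \eqref{eq:R},
\[
R(\ii\omega)=\int_{-1}^1\int_0^1S'(\xi)\dd s\dd t,\qquad\xi=(1-s)t+\ii s\omega.
\]
Each factor $\xi+d_j$ has argument in $[0,\omega/(d_j-1)]$. So each of the $k$ products that make up $S'(\xi)$ is nonzero and has argument in $[0,3]$. Since $3<\pi$, the same holds for $R(\ii\omega)$. Also $\arg S(\ii\omega)\in[0,3]$. Hence $h(\ii\omega)\ne0$ and $|\arg h(\ii\omega)|\le3<\pi$.

\emph{Case 2: $\omega\ge3$.} Let $T(y)=S(y)/S(0)=\prod(1+y/d_j)$, with even and odd parts $T_e$ and $T_o$. Pairing $t$ with $-t$ in \eqref{eq:R} gives
\begin{equation}\label{eq:pair}
h(\ii\omega)=-\int_0^1\frac2{\omega^2+t^2}\Bigl[\ii\omega-\frac{\ii\omega T_e(t)+tT_o(t)}{T(\ii\omega)}\Bigr]\dd t.
\end{equation}
For $0\le t\le1$ we have $T_e(t)^2-T_o(t)^2=T(t)T(-t)\le1$. The coefficients of $T$ are dominated by those of $\ee^{5y/6}$, so $T_o(t)^2\le\sinh^2(5/6)<9/10$. Therefore
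\[
|\ii\omega T_e+tT_o|^2=\omega^2(T_e^2-T_o^2)+(\omega^2+t^2)T_o^2<\omega^2+\frac{10}9\omega^2\cdot\frac9{10}=2\omega^2.
\]
On the other hand, $|T(\ii\omega)|^2\ge1+\omega^2/9\ge2$. So the bracket in \eqref{eq:pair} has positive imaginary part, and $\im h(\ii\omega)<0$.
\end{proof}

\subsection{An energy-dissipative IMEX-LMM9}

The family above is designed for a uniform proof, and its coefficients are large. For a given order one can do much better. The next method belongs to the family with a single multiple zero of $\sigma$ used in \cite{Cryer,RSSZ}.

\begin{proposition}\label{prop:nine}
The ninth-order IMEX-LMM with
\[
\sigma=\Bigl(\frac{3z-1}2\Bigr)^9,\qquad\rho=\frac1{2^9}\sum_{j=1}^9\frac{3^j-1}j(z-1)^j(3z-1)^{9-j},\qquad\hat\sigma=\sigma-\Bigl(\frac32\Bigr)^9(z-1)^9
\]
is energy dissipative.
\end{proposition}

\begin{proof}
Here $S=(y+2)^9$, and \eqref{eq:R} gives $h=\sum_{j=1}^9(3^j-1)/(j(y+2)^j)$. This agrees with the stated $\rho$ and shows that $h(0)>0$. For $\omega=2\tan\varphi$ with $0<\varphi<\pi/2$, put $x=\cos^2\varphi$. Then
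\[
-\im h(\ii\omega)=\sum_{j=1}^9\frac{3^j-1}{j2^j}\cos^j\varphi\,\sin j\varphi=\sin\varphi\cos\varphi\;\Psi(x),
\]
where expansion of $\sin j\varphi/\sin\varphi$ in powers of $\cos\varphi$ gives
\begin{align*}
\Psi(x)={}&1+\frac{11}{12}x+\frac{203}{240}x^2+\frac{1759}{2240}x^3+\frac{59123}{80640}x^4\\
&-\frac{99011}{2016}x^5+\frac{190259}{336}x^6-\frac{54127}{36}x^7+\frac{9841}9x^8.
\end{align*}
The first five terms of $x^{-5}\Psi(x)$ are convex for $x>0$, and we bound them below by their tangents at $x=7/10$. The remaining terms form a cubic. With $s=x-7/10$ this yields
\[
x^{-5}\Psi(x)\ge w_0-w_1s+w_2s^2+w_3s^3,
\]
where the rational numbers $w_i$ satisfy
\[
0.46<w_0<0.47,\qquad12<w_1<13,\qquad792<w_2<793,\qquad1093<w_3<1094.
\]
For $-7/10\le s\le0$ the right-hand side is positive because $w_2+w_3s>0$. For $s\ge0$ it is positive because $w_1^2<4w_0w_2$. Hence $\im h(\ii\omega)<0$ for $\omega>0$, and Lemma~\ref{lem:axis} applies.
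\end{proof}

\subsection{An accuracy barrier}

Let $C_I$ and $C_E$ be the error constants of the implicit and explicit parts. They are the coefficients of $s^{k+1}$ in $\rho(\ee^s)-s\sigma(\ee^s)$ and in $\rho(\ee^s)-s\hat\sigma(\ee^s)$. By \eqref{eq:order} and \eqref{eq:R},
\[
C_E=C_I+B_0,\qquad C_I=-2^{-k-1}\int_{-1}^1S(t)\dd t.
\]
A monic real Hurwitz polynomial has positive coefficients, so $0<\int_{-1}^1S\le2S(1)=2^{k+1}B_0$. For an energy-dissipative method it follows that
\[
|C_I|+|C_E|=B_0.
\]
This quantity is $1$ for the BDF methods and about $38.4$ in Proposition~\ref{prop:nine}. It must grow faster than exponentially with the order.

\begin{theorem}\label{thm:barrier}
There is an absolute constant $c>0$ such that, for every $k\ge2$,
\[
(ck)^k\le\inf\bigl(|C_I|+|C_E|\bigr)\le2k^{k-1},
\]
where the infimum is over all energy-dissipative $k$-step IMEX-LMMs of order $k$.
\end{theorem}

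\begin{proof}
The upper bound is the value of $B_0$ in Theorem~\ref{thm:all}. For the lower bound, assume \eqref{eq:stab}. We use repeatedly that $|S(t)|\le S(|t|)$ and that $S$ increases on $[0,\infty)$.

\emph{Step 1: $S(3)\le K_1S(\frac12)$ with an absolute constant $K_1$.} Let $\phi$ be holomorphic with positive real part on $\re y>0$, and real on the positive axis. Harnack's inequality gives $y_1/y_2\le\phi(y_2)/\phi(y_1)\le y_2/y_1$ for $0<y_1<y_2$. This applies to both $\sqrt h$ and $S'/S$.

By \eqref{eq:R}, $h(2)\le2h_0(2)=2\log3$. Hence $h(\frac12)\le16h(2)<36$. At $y=\frac12$ we have
\[
\int_{-1}^1\frac{y^j-t^j}{y-t}\dd t=y^{j-1}\sum_{\substack{0\le i<j\\i\text{ even}}}\frac{2^{i+1}}{i+1}\ge jy^{j-1},
\]
so $R(\frac12)\ge S'(\frac12)$. Thus $(S'/S)(\frac12)<36$, and $(S'/S)(y)\le72y$ for $y\ge\frac12$. Integration over $[\frac12,3]$ proves the claim.

\emph{Step 2: A bounded auxiliary function.} On $\re y\ge2$ we have $\re h_0>0$. The Laurent series of $h_0$ gives $|h_0|\ge1/|y|$ there, and $|J|\le4S(1)/|y|$. The arguments of $\sqrt{h_0}$ and $\sqrt h$ differ by less than $3\pi/4$, so
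\[
\bigl|\sqrt{h_0}+\sqrt h\bigr|^2\ge\tfrac12\max(|h_0|,|h|).
\]
Consequently the holomorphic function
\[
\psi=\frac{\sqrt{h_0}-\sqrt h}{\sqrt{h_0}+\sqrt h}=\frac J{S\,(\sqrt{h_0}+\sqrt h)^2}
\]
satisfies $|\psi|\le3$ and $|S\psi|\le8S(1)$ on $\re y\ge2$. Moreover,
\[
J(3)\ge\int_0^1S(t)\Bigl(\frac1{3-t}-\frac1{3+t}\Bigr)\dd t\ge\frac{S(\frac12)}{12}.
\]
In particular $0<h(3)<h_0(3)<1$, and so $\psi(3)\ge J(3)/(4S(3))\ge1/(48K_1)$.

\emph{Step 3: Growth of $S$.} On the line $\re y=2$ we have
\[
\log|S|\le\log(3S(1))+\log(3/|\psi|),
\]
and the last term is nonnegative. Since $\psi$ is bounded and holomorphic, the Poisson integral of that term at the point $3$ is at most $\log(3/\psi(3))\le K_2:=\log(144K_1)$. At a real point $y\ge3$, the Poisson kernel of the half-plane $\re y>2$ is at most $y-2$ times the kernel at $3$. As $S$ has no zeros in this closed half-plane, $\log|S|$ is the Poisson integral of its boundary values. Hence
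\[
y^k\le S(y)\le3S(1)\ee^{K_2y}\qquad(y\ge3).
\]
Taking $y=3k$ and using $S(1)=2^kB_0$ gives $B_0\ge(ck)^k$ with $c=\frac12\ee^{-3K_2}$.
\end{proof}

The constant $c$ obtained here is very small, so the lower bound is only of asymptotic interest.

\section{Conclusion}\label{sec:con}

A $k$-step IMEX-LMM of order $k$ is energy dissipative exactly when its implicit part is strictly $A_0$-stable. The search for multipliers is thereby reduced to a linear stability test, and dissipative methods exist for every order. Their modified energy dominates the original one, and its decay survives locally Lipschitz nonlinearities and slowly varying steps. The cost of high order is an error constant of size $k^k$, up to exponential factors.

Some questions remain. We have not optimized or evaluated the constants $c_*$ and $r_*$, and the largest admissible step ratio for IMEX-BDF6 is not determined. The borderline methods of Remark~\ref{rem:scope} are not classified for a single fixed $\eta$. The sharp constant in Theorem~\ref{thm:barrier} is also open, and the practical efficiency of the new methods has not been tested numerically.

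\end{document}
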